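\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Fq}{\mathbf F_q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\pH}{{}^p\!H}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
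\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Perv}{Perv}

\title{Theta Correspondence of Character Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The geometric Weil representation defines a functor between the conjugation-equivariant derived categories of a symplectic group and an orthogonal group. In every odd characteristic we show that this functor is right $t$-exact, and we compute the composition factors of all perverse cohomology sheaves of the lift of an arbitrary perverse sheaf. For a simple perverse sheaf, the cohomology in degree zero is semisimple, multiplicity free, and given by an interlacing rule. A character sheaf lifts to a sum of character sheaves in every degree. As a consequence, we obtain the expansion of the Weil character in the basis of character sheaves.
\end{abstract}

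\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $k$ be an algebraic closure of a finite field $\Fq$ of odd characteristic. Let $V,V'$ be two nondegenerate spaces, one symplectic and the other orthogonal, in either order. Their isometry groups $G,G'$ form a dual pair in $\Sp(V\otimes V')$. We write $\cG=[G/G]$ and $\cG'=[G'/G']$ for the quotient stacks under conjugation. A function on $\cG(\Fq)$ is a class function on $G(\Fq)$ if $V$ is symplectic. If $V$ is orthogonal, it is a class function on each rational form of $V$. In particular the Weil character $\omega$, attached to a nontrivial additive character $\psi$, is a function on $\cG(\Fq)\times\cG'(\Fq)$.

The expansion of $\omega$ in irreducible characters was determined in \cite{Sr}, \cite{AM}, \cite{AMR}, \cite{P1}, \cite{P2} (cf.~also \cite{MQZ} and the survey \cite{Au}). In \cite{P3}, Pan found that the expansion in almost characters is given by the same formula, provided that $\mathrm O^+_{2n}$ and $\mathrm O^-_{2n}$ are taken together. Almost characters are the characteristic functions of character sheaves, under the hypotheses of \cite{Sh} and \cite{Wa}. So Pan's theorem raises the question whether there is a theta correspondence between the sheaves themselves. We construct such a correspondence and compute it, for all equivariant perverse sheaves.

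\subsection{}
By Gurevich and Hadani \cite{GH}, $\omega$ is the characteristic function of an $\ell$-adic complex $\Omega$ on $\cG\times\cG'$. With $p,p'$ the two projections, we define
\[
\Theta(A)=p'_!(\Omega\otimes p^*A),\qquad \theta(A)=\pH^0\Theta(A).
\]
On characteristic functions, $\Theta$ induces the usual theta lifting of class functions.

In Section~2 we attach to simple perverse sheaves $A$ on $\cG$ and $A'$ on $\cG'$ \emph{labels} $(C,E^\circ,\lambda,\mu)$ and $(C',E'^\circ,\lambda',\mu')$ (cf.~(\ref{labels})). Here $C$ is a cuspidal sheaf on a smaller classical group, $E^\circ$ is a simple perverse sheaf on a torus which is equivariant for a Weyl group, and $\lambda,\mu$ are partitions. We also define an explicit relation between cuspidal sheaves, called being \emph{partners}, and a quadratic local system $\tau$. For partitions, $\alpha\preccurlyeq\beta$ means $\beta_1\geq\alpha_1\geq\beta_2\geq\alpha_2\geq\cdots$.

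\begin{thm}\label{main}
Let $A$ be a simple perverse sheaf on $\cG$.
\begin{enumerate}
\item[(i)] We have $\pH^i\Theta(A)=0$ for $i>0$, and $\theta(A)$ is semisimple and multiplicity free.
\item[(ii)] A simple perverse sheaf $A'$ on $\cG'$ occurs in $\theta(A)$ if and only if
\[
C,C'\text{ are partners},\qquad E'^\circ\simeq\tau\otimes E^\circ,\qquad
\mu\preccurlyeq\lambda',\qquad \mu'\preccurlyeq\lambda.
\]
This relation is symmetric in $A$ and $A'$.
\item[(iii)] If $A$ is a character sheaf, then every $\pH^i\Theta(A)$ is a finite direct sum of character sheaves. If moreover $A$ has a Weil structure, then $\Theta(A)$ and $\theta(A)$ have the same characteristic function.
\end{enumerate}
\end{thm}

There is no condition on $\dim V$, $\dim V'$ or the odd number $q$. The sheaves $\pH^i\Theta(A)$ with $i<0$ are described in Theorem~\ref{full}. Infinitely many of them can be nonzero (cf.~Example~\ref{ex}), and for a character sheaf none of them can be detected on functions. We do not decide whether $\Theta(A)$ is the direct sum of its shifted cohomology sheaves.

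The interlacing conditions in (ii) are those found for irreducible characters in \cite{AMR}, \cite{P1} and for almost characters in \cite{P3}. Our proof does not use these results. Relations between the finite theta correspondence and Springer theory are studied in \cite{AKP} and \cite{MQYZ}, and a geometric theta lifting for bundles on a curve is studied in \cite{Ly}. To our knowledge, the lifts of character sheaves have not been determined before.

\subsection{}
The proof has three steps. First, the category of perverse sheaves on $\cG$ is a direct sum, over the cuspidal sheaves $C$, of categories of perverse sheaves on a torus $T_r$ which are equivariant for its Weyl group $W_r$. This lets us study $\Theta$ through a $W_r\times W_{r'}$-equivariant complex $M$ on $T_r\times T_{r'}$.

Next we prove a version for sheaves of Kudla's filtration \cite{Ku}. It shows that $M$ is built from local systems on subtori. The filtration does not keep track of the Weyl groups, but it shows that $M$ is pure.

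Finally, purity implies that $M$, together with its equivariant structure, is determined by the values of $\omega$ over the regular points of $T_r\times T_{r'}$. There the computation is elementary.

\subsection{}
Section~2 describes the perverse sheaves on $\cG$. Section~3 treats the complex $\Omega$ and its parabolic restrictions. In Section~4 we compute $M$ and prove Theorem~\ref{main}. Section~5 gives applications to the Weil character and to conjugacy classes.

\section{Perverse Sheaves on Classical Groups}

\subsection{Conventions}
For a stack $\mathcal X$, let $D(\mathcal X)$ be the category of constructible $\Ql$-complexes which are bounded above. We use the six operations of \cite{LO}, \cite{LZ}, and the trace formula and weight estimates of \cite{Su}. Isomorphisms are over $k$ unless we say otherwise. A local system on a smooth stack of dimension $d$ is perverse when placed in degree $-d$. Note that $\dim\cG=0$. We put
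\[
\langle K,K_1\rangle=R\Gamma_c(\cG,K\otimes K_1),
\]
and use the same notation when $K$ depends on further parameters. For bounded $K_1$ with Verdier dual $\bD K_1$, the space $\Hom(K,\bD K_1)$ is dual to $H^0\langle K,K_1\rangle$. The letter $\chi$ denotes the quadratic character of $\Fq^\times$ and also its Kummer sheaf on $\Gm$.

A Weil complex on the quotient of a variety by a finite group is called \emph{pure} if $\pH^i$ is pure of weight $i$ for all $i$. An extension of pure complexes is pure. By \cite{BBD} 5.3.8 and 5.4.5, each truncation ${}^p\tau_{\geq -n}$ of a pure complex is, over $k$, a direct sum of shifted simple perverse sheaves. We only apply functors of finite amplitude to such complexes, so we omit the truncations from the notation.

Let $T_r=\Gm^r$, let $W_r=\{\pm1\}^r\rtimes S_r$, and let $\ft_r$ be the reflection representation of $W_r$. Put $\cW_r=[T_r/W_r]$ and $\cT=[\Gm/\Gm]$, and let $\rho\colon\cT^r\to T_r$ be the projection. We have
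\begin{equation}\label{BT}
R\Gamma_c(BT_r,\Ql)=\bigoplus_{b\geq0}\Sym^b\ft_r\,[2r+2b](r+b).
\end{equation}
Except when speaking of purity, we shift the perverse $t$-structures of $T_r$ and $\cW_r$ so that local systems in degree $0$ are perverse. Then $\rho^*$ is an equivalence on perverse sheaves, and pullback along a projection $T_r\to T_j$ is $t$-exact.

\subsection{Induction and restriction}
If $H_1\to H_2$ is a surjection of groups with smooth connected unipotent kernel, the induced map $f\colon[H_1/H_1]\to[H_2/H_2]$ is smooth of relative dimension $0$, and $f_!f^*=\mathrm{id}$.

Let $P\subset G$ be the stabilizer of an isotropic line $l$, and let $\bar G$ be the isometry group of $\bar V=l^\perp/l$. The maps
\[
\cT\times\bar\cG\xleftarrow{\ b\ }[P/P]\xrightarrow{\ a\ }\cG
\]
define $\Ind=a_!b^*$ and $\Res=b_!a^*$. Both are zero if $V$ has no isotropic line. The following is the usual Mackey formula.

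\begin{lem}\label{mackey}
For $F\in D(\cT\times\bar\cG)$, possibly with parameters, $\Res\Ind F$ has a filtration with three graded pieces. They are $F$, its pullback under the inversion of $\cT$, and the complex obtained from $F$ by first applying $\Res$ on $\bar\cG$ and then applying $\Ind$ with the original factor $\cT$.
\end{lem}
\begin{proof}
By base change, $\Res\Ind F$ is computed on the stack of triples $(g,l,l_1)$, where $l,l_1$ are $g$-stable isotropic lines. By Witt's theorem, $G$ has at most three orbits on pairs $(l,l_1)$. An orbit with stabilizer $S$ gives a stratum $[S/S]$. The orbit $l=l_1$ contributes $b_!b^*F=F$. If the lines are not orthogonal, $S$ is a common Levi subgroup, and we get the second piece. In the remaining case, the images of $S$ in the two Levi quotients are parabolic subgroups with a common Levi quotient. The group $S$ maps onto their fibre product with connected unipotent kernel, and base change gives the third piece.
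\end{proof}

\subsection{Cuspidal sheaves}\label{cusp}
For $d\in\mathbb Z$ put $h(d)=\max(d,-1-d)$. We define two unipotent classes, each with a character of the component group of its centralizer. The character is specified by its value on the element which is $-1$ on one Jordan block and $1$ on the others.
\begin{itemize}
\item In the symplectic space of dimension $d(d+1)$, the blocks have sizes $2,4,\dots,2h(d)$, and the value at the block $2i$ is $(-1)^i$.
\item In the orthogonal space of dimension $d^2$, the blocks have sizes $1,3,\dots,2|d|-1$, and the value at the block $2i-1$ is $(-1)^{h(d)+i-1}$.
\end{itemize}
For $(d_+,d_-)\in\mathbb Z^2$, take two such elements $u_\pm$ on spaces $V_0^\pm$ of the same type. Put $V_0=V_0^+\oplus V_0^-$ and $g_0=u_+\oplus(-u_-)$. The two characters define a local system on the class of $g_0$. Its extension by zero to $\cG_0$, placed in degree $\dim Z(g_0)$, is the \emph{cuspidal sheaf} $C$ of type $(d_+,d_-)$. The identity component of $Z(g_0)$ is unipotent. Hence $\langle C,C_1\rangle$ is $\Ql$ if $C_1=C$, and is zero for any other cuspidal $C_1$. We give $C$ a Weil structure for which the weight of its stalk equals its degree.

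A symplectic and an orthogonal cuspidal sheaf are called \emph{partners} if they can be given the same type. An orthogonal cuspidal sheaf has one partner. A symplectic one has four, because $d$ and $-1-d$ give the same symplectic datum. These four are distinguished by the parity of $\dim V_0'$ and by $\det g_0'$.

We say that $C$ \emph{belongs to} $V$ if $V_0$ has the type of $V$ and $\dim V-\dim V_0=2r$ for an integer $r\geq0$. In that case we define
\[
I_C(F)=\Ind^r(\rho^*F\boxtimes C)\in D(\cG),\qquad
R_C(K)=\langle\Res^rK,C\rangle\in D(\cT^r)
\]
for $F\in D(T_r)$ and $K\in D(\cG)$. A point $t\in T_r$ is \emph{regular} if the $2r$ numbers $t_i^{\pm1}$ are distinct. We need the following results of Lusztig.
\begin{enumerate}
\item[(L1)] $C$ is a self-dual simple perverse sheaf, and $\Res C=0$.
\item[(L2)] $I_C(\Ql)$ is perverse. It is the intermediate extension of its restriction to the part of its support which comes from regular $t$.
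\item[(L3)] For the skyscraper sheaf $\delta_t$ at any $t\in T_r$, the complex $I_C(\delta_t)[-r]$ is perverse. The intersection complex of any irreducible equivariant local system on a conjugacy class is a summand of such a complex, for some $C$ and $t$.
\end{enumerate}
For (L2) see \cite{L1} 4.5, and \cite{L3} \S5 for the second component of an orthogonal group. By the Jordan decomposition, (L1) and (L3) reduce to statements on unipotent classes in $\GL$, $\Sp$ and $\SO$. These are the generalized Springer correspondence (\cite{L1} 6.5, \S\S10--13) and the cleanness and strong cuspidality of cuspidal sheaves (\cite{L2} \S7, 23.1).

We iterate Lemma~\ref{mackey} and use $\Res C=0$. This gives two consequences, both valid with parameters.
\begin{enumerate}
\item[(M1)] $R_C\Ind F$ has a filtration with $2r$ graded pieces. They are obtained from $(\mathrm{id}\times R_C)F$ by moving the first coordinate, or its inverse, to any of the $r$ positions.
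\item[(M2)] $R_CI_{C_1}(F)=0$ for $C_1\neq C$, and $R_CI_C(F)$ has a filtration with graded pieces $\rho^*w^*F$ for $w\in W_r$.
\end{enumerate}

\subsection{Decomposition of the category}
Let $P_r$ be the stabilizer of an isotropic flag of dimensions $1,\dots,r$. Pull back $C$ to $[P_r/P_r]$ and push it forward along the proper map to $\cG\times T_r$. The resulting complex $\cS_C$ is the kernel of $I_C$, and its support is finite over $\cG$. By (L2), it is the intermediate extension of its restriction to regular $t$. That restriction is $\Ql\boxtimes C$ on $[T_r^{\rm reg}/T_r]\times\cG_0$, and it is $W_r$-equivariant. Hence $\cS_C$ descends to a self-dual perverse sheaf on $\cG\times\cW_r$. Define
\[
\bA_C(E)=\mathrm{pr}_{1!}(\cS_C\otimes\mathrm{pr}_2^*E),\qquad
\bB_C(K)=\mathrm{pr}_{2!}(\cS_C\otimes\mathrm{pr}_1^*K)[-2r].
\]
Thus $\bA_C(E)=I_C(E)^{W_r}$. After forgetting the action of $W_r$, we have $\bB_C=\rho_!R_C[-2r]$.

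The next proposition is the analogue for our groups of a theorem of Gunningham on $D$-modules \cite{Gu} (cf.~also \cite{BY}, \cite{LL}). We include a proof, as we need it for $\ell$-adic sheaves and disconnected groups.

\begin{prop}\label{decomp}
The functors $\bA_C$, for $C$ belonging to $V$, give an equivalence
\[
\bigoplus_C\Perv(\cW_r)\longrightarrow\Perv(\cG).
\]
Both $\bB_C$ and $R_C$ vanish on the image of $\bA_{C_1}$ for $C_1\neq C$. For perverse $E$,
\begin{equation}\label{BA}
\bB_C\bA_C(E)\simeq\bigoplus_{b\geq0}E\otimes\Sym^b\ft_r[2b],\qquad R_C\bA_C(E)\simeq\rho^*E.
\end{equation}
\end{prop}
\begin{proof}
(1) The map $[P_r/P_r]\to T_r\times\cG_0$ is smooth, so $\cS_C$ is universally locally acyclic over $T_r$. As it is self-dual and its support is proper over $\cG$, we get $\bD\bA_C(E)\simeq\bA_C(\bD E[-2r])$. Expressing $\Hom$ through $\langle\ ,\ \rangle$, we see that $\bB_C$ is left adjoint to $\bA_C$.

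(2) Let $F$ be a sheaf on a subvariety $S\subset T_r$. By (L3), the $i$th cohomology sheaf of $\cS_C[-r]$ has support of dimension at most $-i$ over each point of $S$. Hence $I_C(F[\dim S-r])$ lies in perverse degrees $\leq0$. Thus $\bA_C$ is right $t$-exact, and by (1) it is $t$-exact.

(3) Let $N$ be the kernel of $\bB_C\bA_{C_1}[2r]$. By (M2) it vanishes unless $C_1=C$. In that case its pullback to $T_r\times T_r$ is an extension of constant complexes with stalk (\ref{BT}) on the graphs of the elements of $W_r$. So $N$ is pure, and its perverse cohomology sheaves are the intermediate extensions of their restrictions to regular points. Over those points $N$ is the cohomology of the classifying stack of the centralizer torus, supported on the diagonal. Therefore
\begin{equation}\label{N}
N\simeq\Delta_!\Ql,\qquad\text{where }\Delta\colon[T_r/T_r\rtimes W_r]\to\cW_r\times\cW_r.
\end{equation}
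This gives the first formula in (\ref{BA}). By (M2), $R_C\bA_C(E)$ is perverse, hence equal to $\rho^*F$ for some $F$. Applying $\pH^0\rho_![-2r]$ gives $F\simeq E$.

(4) By (1) and (\ref{BA}), the spaces $\Hom(E,E_1[i])$ and $\Hom(\bA_CE,\bA_CE_1[i])$ have the same finite dimension for $i=0,1$. The functor $\bA_C$ is exact and kills no nonzero object. So it is faithful, hence fully faithful. It is then injective on $\mathrm{Ext}^1$, hence bijective. There are no morphisms or extensions between different $C$. Thus the essential image $\mathcal A$ of $\bigoplus\bA_C$ is closed under kernels, cokernels and extensions.

(5) We claim that there is a constant $c$, depending only on $G$, with this property: if all $\bB_CK$ lie in degrees $\leq n$, then $K$ lies in degrees $\leq n+c$. Indeed, the stalk of $\bB_CK$ at $t$ is $\langle K,I_C(\delta_t)\rangle[-2r]$. By (L3) we obtain a bound of this kind for $\langle K,K_1\rangle$ when $K_1$ is an intersection complex on a class. We then obtain one when $K_1$ is the extension by zero of a local system on the class of any $g$. Take the local system given by the regular representation of the component group. The top cohomology of $\langle K,K_1\rangle$ is then the top cohomology of $K_g$, moved down by $2\dim Z(g)$. This proves the claim.

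Let $K$ be perverse and nonzero. Let $n$ be the largest integer for which some $E_C=\pH^n\bB_CK$ is nonzero. Adjunction gives a map $K\to\bigoplus\bA_C(E_C)[-n]$. By (\ref{BA}) and (4), its fibre $K^{(1)}$ has all $\bB_CK^{(1)}$ in perverse degrees $<n$. Repeating this, we get maps $K^{(s)}\to K$ whose cones have perverse cohomology in $\mathcal A$. By the claim, $K^{(s)}$ lies in perverse degrees $<0$ for large $s$. Then $K$ is $\pH^0$ of the cone, so $K\in\mathcal A$.
\end{proof}

\subsection{Labels and character sheaves}
Put $x=t+t^{-1}$ on $T_1$. Since $x\mp2=(t\mp1)^2/t$, the local systems $\cQ_\pm=\chi(x\mp2)$ extend to $\cW_1$, and both have underlying sheaf $\chi$. They generate a group of order four. Its element $\varsigma=\cQ_+\cQ_-$ is the constant sheaf with the sign action of $W_1$. For a cuspidal sheaf $C$ put
\[
\eta_C=\cQ_+^{\dim V_0^+}\cQ_-^{\dim V_0^-}.
\]
This is trivial in the symplectic case. In the orthogonal case it depends only on the parity of $\dim V_0$ and on $\det g_0$.

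Write $E_1\circ E_2=\Ind_{W_a\times W_b}^{W_{a+b}}(E_1\boxtimes E_2)$. For a local system $\sigma$ on $\cW_1$ and a partition $\lambda$ of $m$, let $[\sigma,\lambda]$ be the tensor product of $\sigma^{\boxtimes m}$ with the irreducible representation of $S_m$ attached to $\lambda$. The partition $(m)$ gives the trivial representation.

Now let $\sigma$ be in the above group of order four. A simple object of $\Perv(\cW_r)$ is called \emph{$\sigma$-free} if its underlying sheaf on $T_r$ has no summand of the form $F\boxtimes\sigma$. Up to a permutation of the coordinates, a simple perverse sheaf on $T_r$ is uniquely of the form $F\boxtimes\sigma^{\boxtimes m}$ with $m$ maximal. Its stabilizer in $W_r$ is the product of the stabilizer of $F$ with $W_m$. By Clifford theory, the simple objects of $\Perv(\cW_r)$ are therefore exactly the objects
\[
E^\circ\circ[\sigma,\lambda]\circ[\varsigma\sigma,\mu],\qquad E^\circ\text{ simple and $\sigma$-free},
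\]
and these are pairwise non-isomorphic.

Let $A,A'$ be simple perverse sheaves on $\cG,\cG'$ in the images of $\bA_C,\bA_{C'}$. Put $\eta=\eta_C$, $\eta'=\eta_{C'}$ and $\tau=\varsigma\eta\eta'$. The \emph{labels} in Theorem~\ref{main} are defined by
\begin{equation}\label{labels}
A=\bA_C\bigl(E^\circ\circ[\eta',\lambda]\circ[\varsigma\eta',\mu]\bigr),\qquad
A'=\bA_{C'}\bigl(E'^\circ\circ[\eta,\lambda']\circ[\varsigma\eta,\mu']\bigr),
\end{equation}
where $E^\circ$ is $\eta'$-free and $E'^\circ$ is $\eta$-free. The notation $\tau\otimes E^\circ$ means the twist by $\tau$ in every coordinate.

An object of $\Perv(\cW_r)$ is \emph{of Kummer type} if its underlying sheaf is a direct sum of rank one local systems of finite order prime to $q$. A \emph{character sheaf} on $\cG$ is a sheaf $\bA_C(E)$ with $E$ simple of Kummer type. These are the $G$-equivariant forms of Lusztig's admissible complexes. On $\Sp$ and $\SO$, admissible complexes are the same as character sheaves by \cite{L2} 23.1. On the other component of an orthogonal group we take them as the definition (cf.~\cite{L3}, \cite{Wa}).

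\section{The Weil Sheaf}

\subsection{The character of the Weil representation}
Let $W$ be a symplectic space of dimension $2n$. Let $H(W)=W\times k$ be its Heisenberg group, with product $(v,a)(w,b)=(v+w,a+b+\frac12\langle v,w\rangle)$, and put $J=H(W)\rtimes\Sp(W)$. We write $\omega$ also for the character of the Heisenberg--Weil representation of $J(\Fq)$, and put $e(g)=\dim\ker(g-1)$. We recall some facts from \cite{Ge}, \cite{GH}, \cite{Th}.

The character $\omega$ is multiplicative for orthogonal sums, and $\omega(1)=q^n$. On the open set $U\subset\Sp(W)$ where $e(g)=0$,
\begin{equation}\label{generic}
\omega((w,a)g)=\chi\bigl((-1)^n\det(g-1)\bigr)\,\psi\Bigl(a+\tfrac14\bigl\langle\tfrac{g+1}{g-1}w,w\bigr\rangle\Bigr).
\end{equation}
For any $g\in\Sp(W)(\Fq)$, the bilinear form $\langle(g-1)v,w\rangle$ is nondegenerate on $W/\ker(g-1)$. If $\mathrm{disc}(g)$ is its discriminant, then
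\begin{equation}\label{disc}
\omega(g)=\gamma\cdot\chi(\mathrm{disc}(g)),
\end{equation}
where $\gamma$ depends only on $q,\psi,n,e(g)$, and $|\gamma|=q^{e(g)/2}$.

By the main theorem of \cite{GH}, there is a Weil complex $\cK_W$ on $J$ with characteristic function $\omega$ over every finite extension of $\Fq$, such that $\cK_W[\dim J]$ is a geometrically simple perverse sheaf. Over $U$ it is the rank one local system given by (\ref{generic}).

We will repeatedly use the following principle: a perverse Weil sheaf which has the same characteristic functions as a simple one is isomorphic to it (\cite{La} 1.1.2). It shows that $\cK_W$ is equivariant under conjugation, so it descends to $[J/J]$. Let $\Omega_W$ be its pullback to $[\Sp(W)/\Sp(W)]$. The complex $\Omega=\Omega_{V,V'}$ of the introduction is the pullback of $\Omega_{V\otimes V'}$ to $\cG\times\cG'$.

\begin{lem}\label{stalk}
\begin{enumerate}
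\item[(i)] For a smooth connected subvariety $S\subset\Sp(W)$, the restriction of $\cK_W$ to $H(W)\times S$ is perverse after a shift by $\dim(H(W)\times S)$.
\item[(ii)] The stalk of $\Omega_W$ at $g$ is one-dimensional, of degree and weight $e(g)$. An element $x$ of the centralizer of $g$ acts on it by $\det(x\mid\ker(g-1))=\pm1$.
\end{enumerate}
\end{lem}
\begin{proof}
The open sets $hU$, for $h\in U$, cover $\Sp(W)$. Fix $h$, and enlarge $\Fq$ so that $h$ is rational. Expanding the operator of $h$ in Heisenberg operators gives
\[
\omega((w,0)hg)=q^{-n}\sum_{v}\omega((v,0)h)\,\psi(-\tfrac12\langle w,v\rangle)\,\omega((w-v,0)g).
\]
For $g\in U$, the summand comes from a rank one local system, by (\ref{generic}). The bilinear term in $(w,v)$ of its phase is nondegenerate, since $\frac{g+1}{g-1}+1$ is invertible. Let $\cK'$ be the direct image of this local system under summation over $v$, shifted and twisted by $[2n](n)$. Up to a rank one twist and a linear change of variables, $\cK'$ is the Fourier transform of a rank one local system. So it is simple and perverse after the shift by the dimension, and hence it is isomorphic to $\cK_W$ over $hU$. The description as a Fourier transform is stable under restriction to $S$. This proves (i).

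At $w=0$, the stalk of $\cK'$ is the cohomology attached to a quadratic Gauss sum. It is one-dimensional, with weight equal to its degree. By (\ref{disc}) this weight is $e(g)$. Twisting the Frobenius of $W$ by $x$ multiplies the trace on the stalk by the scalar through which $x$ acts, or by its inverse. It changes $\mathrm{disc}(g)$ by a non-square exactly when $x$ has determinant $-1$ on $W/\ker(g-1)$. Since $\det x=1$, this proves (ii).
\end{proof}

\subsection{The mixed model}
Let $X\subset W$ be isotropic, with stabilizer $Q$, and put $W_0=X^\perp/X$. Put
\[
J_1=H(X^\perp)\rtimes Q\ \subset\ J_2=H(W)\rtimes Q.
\]
Let $\cK^X$ be the pullback of $\chi(\det)\boxtimes\cK_{W_0}$ under the surjection
$J_1\to\GL(X)\times(H(W_0)\rtimes\Sp(W_0))$. Let $\iota\colon[J_1/J_1]\to[J_2/J_2]$ be the natural map. Its fibre over $j$ is the set of fixed points of $j$ in $J_2/J_1=W/X^\perp$.

\begin{lem}\label{mixed}
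Over $\Fq$ we have $\cK_W|_{J_2}\simeq\iota_!\cK^X$. Restriction to the fixed point $0$ gives a morphism $\cK_W|_{J_1}\to\cK^X$, and this morphism becomes an isomorphism on $R\Gamma_c(Xg,-)$ for every $g\in Q$.
\end{lem}
\begin{proof}
The two complexes have the same characteristic functions, because the restriction of the Heisenberg--Weil representation to $J_2(\Fq)$ is the corresponding induced representation (\cite{Ge} Theorem~2.4). The first is perverse on $[J_2/J_2]$ by Lemma~\ref{stalk}(i). As $J_2$ is connected, it suffices to show that the second is a simple perverse sheaf.

Choose an isotropic complement $Y$ to $X^\perp$. On $J_2$, the complex $\iota_!\cK^X$ is a direct image from
\[
B=\{(j,y)\in J_2\times Y\mid y^{-1}jy\in J_1\}\simeq J_1\times Y.
\]
The pullback of $\cK^X$ to $B$ is simple and perverse after the shift by $\dim B=\dim J_2$. Write $J_2=X\times S$, using left multiplication by $X$. Then $B=X\times B_0$ with $B_0$ closed in $S\times Y$. Since $y^{-1}xy=(x,\langle x,y\rangle)$, the pullback has the form $\cL_\psi(\langle x,y\rangle)\otimes F$, where $F$ is a shifted simple perverse sheaf on $B_0$. Hence $\iota_!\cK^X$ is the Fourier transform of $F$ along $Y$, with the required shift.

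The last assertion follows from the same description, since integration over $x\in X$ kills the part $y\neq0$.
\end{proof}

\subsection{Kudla's filtration for sheaves}
Put $N=\dim V$ and $N'=\dim V'$, and let $\Delta\colon\cT\to\cT\times\cT$ be the diagonal.

\begin{prop}\label{kudla}
There is a distinguished triangle on $\cT\times\bar\cG\times\cG'$
\[
\Ind'\bigl(\Delta_!\chi^{N+N'}\boxtimes\Omega_{\bar V,\bar V'}\bigr)\longrightarrow
\Res\,\Omega_{V,V'}\longrightarrow\chi^{N'}\boxtimes\Omega_{\bar V,V'}\longrightarrow.
\]
Here $\Res$ acts on $\cG$, and $\Ind'$ acts on the second factor $\cT$ and on $\bar\cG'$. The triangle is defined over $\Fq$, up to the signs $\chi(\det g)$ and $\chi(\det g')$ in the Weil structures.
\end{prop}
\begin{proof}
Write $V=kf\oplus\bar V\oplus kf^*$ with $l=kf$, and let $R$ be the unipotent radical of $P$. Apply Lemma~\ref{mixed} to $X=f\otimes V'$, for which $W_0=\bar V\otimes V'$. We identify $W/X^\perp$ with $V'$ through $y=f^*\otimes v$. The restriction of $\Omega$ to $[P/P]\times\cG'$ is then the direct image of $\cK^X(y^{-1}(g\otimes g')y)$ from the stack of triples $(g,g',v)$ such that $gf=tf$ and $g'v=tv$ for some $t$. The closed part $v=0$ gives the third term of the triangle.

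Let $v\neq0$. Write $g=u\cdot(t,\bar g)$, where $u\in R$ and $uf^*=f^*+z+cf$ with $z\in\bar V$. The image of $y^{-1}(g\otimes g')y$ in $H(W_0)\rtimes\Sp(W_0)$ is
\begin{equation}\label{image}
\bigl(z\otimes v,\ -\tfrac12c\,(f^*,f)(v,v)\bigr)\cdot(\bar g\otimes g'),
\end{equation}
and its determinant on $X$ is $t^{N'}\det g'$. If $(v,v)\neq0$, then $V$ is symplectic. In that case $c$ is a free coordinate on $R$, and integration over $c$ gives zero.

The nonzero isotropic vectors $v$ form at most one orbit under $P\times G'$. The corresponding stratum is $[S/S]$, where $S$ is the stabilizer of $v$. We have $S/R=\bar G\times P'$, where $P'$ is the stabilizer of the line $kv$. The subspace $X_1=\bar V\otimes v$ of $W_0$ is isotropic, and $X_1^\perp/X_1=\bar V\otimes\bar V'$. By (\ref{image}), each coset of $R$ in $S$ maps onto a coset of $X_1$, with affine spaces as fibres.

By the last assertion of Lemma~\ref{mixed}, we may therefore replace $\cK_{W_0}$ by $\cK^{X_1}$ when we push forward to the adjoint quotient of $S/R$. After this replacement, the complex is the pullback from $S/R$ of
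\[
\chi(t^{N'}\det g')\,\chi(t^{N-2}\det\bar g)\otimes\Omega_{\bar V,\bar V'}.
\]
Pushing forward to $\cT\times\bar\cG\times\cG'$ gives the first term of the triangle.
\end{proof}

\subsection{Cuspidal components of the Weil sheaf}
Let $u$ and $u'$ be unipotent elements of a symplectic and an orthogonal group, with Jordan types $\alpha$ and $\beta$. Let $z,z'$ be the dimensions of their centralizers, and put $e=e(u\otimes u')$. In terms of the transposed partitions,
\[
2z=\sum_i\alpha^{\rm t}_i\bigl(\alpha^{\rm t}_i-(-1)^i\bigr),\qquad
2z'=\sum_i\beta^{\rm t}_i\bigl(\beta^{\rm t}_i+(-1)^i\bigr),\qquad
e=\sum_i\alpha^{\rm t}_i\beta^{\rm t}_i.
\]
With $y_i=\alpha^{\rm t}_i-\beta^{\rm t}_i$, this gives
\begin{equation}\label{defect}
z+z'-e=\frac12\sum_iy_i\bigl(y_i-(-1)^i\bigr)\geq0.
\end{equation}
Two Jordan blocks of sizes $a,b$ contribute $\min(a,b)$ to $e$. So by Lemma~\ref{stalk}(ii), the element $-1$ on one block of even size $a$ of $u$, or on one block of odd size $b$ of $u'$, acts on the stalk of $\Omega$ by
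\begin{equation}\label{signs}
(-1)^{\sum_j\min(a,\beta_j)},\qquad\text{respectively}\qquad(-1)^{\sum_j\min(\alpha_j,b)}.
\end{equation}

\begin{lem}\label{pairing}
For cuspidal sheaves $C$ and $C'$, the complex $R\Gamma_c(\cG_0\times\cG_0',\Omega\otimes(C\boxtimes C'))$ vanishes unless they are partners. For partners it is one-dimensional, of degree and weight $0$.
\end{lem}
\begin{proof}
The complex is nonzero exactly when the component group of $Z(g_0)\times Z(g_0')$ acts on the stalk of $\Omega$ by the character which defines $C\boxtimes C'$. It is then one-dimensional, of degree and weight $e(g_0\otimes g_0')-\dim Z(g_0)-\dim Z(g'_0)$. The eigenvalues $1$ and $-1$ contribute separately. So it suffices to consider $\alpha=(2h,\dots,4,2)$ and $\beta=(2m-1,\dots,3,1)$.

By (\ref{signs}), the sign at the block $2i$ is $(-1)^{\min(i,m)}$. This equals $(-1)^i$ for all $i\leq h$ exactly when $h\leq m$. The sign at the block $2i-1$ is $(-1)^{\max(h-i+1,0)}$. This alternates for $1\leq i\leq m$ exactly when $m\leq h+1$, and it then equals $(-1)^{h+i-1}$. These conditions define partners. For $m=h$ we have $y=(0,1,\dots,0,1)$, and for $m=h+1$ we have $y=(-1,0,\dots,0,-1)$. In both cases (\ref{defect}) vanishes.
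\end{proof}

A \emph{matching} $\mathbf m$ is a set of equations $t_i=(t'_{i'})^{\pm1}$ on $T_r\times T_{r'}$ in which no $i$ and no $i'$ is repeated. It defines a subtorus $Z_{\mathbf m}$ and a map $\delta_{\mathbf m}\colon[Z_{\mathbf m}/Z_{\mathbf m}]\to\cT^r\times\cT^{r'}$.

\begin{prop}\label{filtration}
Let $C,C'$ belong to $V,V'$. The complex $(R_C\times R_{C'})\Omega$ vanishes unless $C,C'$ are partners. For partners it has a finite filtration over $\Fq$ with graded pieces $\delta_{\mathbf m!}\cL_{\mathbf m}$, one for each matching. Here $\cL_{\mathbf m}$ is a rank one local system of weight $0$ pulled back from $Z_{\mathbf m}$.
\end{prop}
\begin{proof}
We use induction on $r+r'$. The case $r=r'=0$ is Lemma~\ref{pairing}. By symmetry we may assume $r>0$, and we apply Proposition~\ref{kudla}. By the case $(r-1,r')$, the third term gives the matchings which do not involve $t_1$. By (M1), the first term has $2r'$ pieces, one for each equation $t_1=(t'_{i'})^{\pm1}$. The case $(r-1,r'-1)$ applies to each of them.
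\end{proof}

\section{Theta Correspondence on Perverse Sheaves}

\subsection{A model on tori}
Let $C,C'$ be partners which belong to $V,V'$. Keep the notation $r,r',\eta,\eta',\tau$. For $E\in D(\cW_r)$ and $j+m=r$, let $\int_mE$ be the direct image with compact supports of $E\otimes(\Ql\boxtimes\eta'^{\boxtimes m})$ under
\[
\cW_j\times[T_m/T_m\rtimes W_m]\longrightarrow\cW_j.
\]
Define
\begin{equation}\label{model}
\Theta_T(E)=\bigoplus_{j=0}^{\min(r,r')}\Bigl(\tau\otimes{\textstyle\int_{r-j}}E\Bigr)\circ\eta^{\boxtimes(r'-j)}\ \in D(\cW_{r'}).
\end{equation}
The above map is smooth of relative dimension $0$, so its direct image is left adjoint to a $t$-exact pullback. Hence $\int_m$ and $\Theta_T$ are right $t$-exact. Moreover, on $W_j\times W_m$-equivariant perverse sheaves, $\pH^0\int_m$ is left adjoint to $F\mapsto F\boxtimes\eta'^{\boxtimes m}$.

For $E$ of Kummer type, (\ref{model}) is completely explicit. A nontrivial Kummer sheaf has no cohomology, and
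\begin{equation}\label{koszul}
H_c^{-i}([T_m/T_m],\Ql)=\bigoplus_{a+2b=i}{\textstyle\bigwedge^a}\ft_m\otimes\Sym^b\ft_m\,(a+b).
\end{equation}
So each $\pH^i\Theta_T(E)$ is again of Kummer type, and in particular it is semisimple.

\begin{thm}\label{full}
Let $E\in\Perv(\cW_r)$, and let $\bA_{C'}(E_i)$ be the component of $\pH^{-i}\Theta(\bA_CE)$ attached to a cuspidal sheaf $C'$. If $C'$ is not a partner of $C$, then all $E_i$ vanish. If $C'$ is a partner, the following hold.
\begin{enumerate}
\item[(i)] For all $i$, the sheaves $E_i$ and $\pH^{-i}\Theta_T(E)$ have the same composition factors.
\item[(ii)] $E_0\simeq\pH^0\Theta_T(E)$, functorially in $E$.
\item[(iii)] If all $\pH^i\Theta_T(E)$ are semisimple, then $E_i\simeq\pH^{-i}\Theta_T(E)$ for all $i$.
\end{enumerate}
\end{thm}

The proof occupies the next two subsections.

\subsection{The kernel}
Let $M$ be the direct image with compact supports of $\cS_C\otimes\Omega\otimes\cS_{C'}$ on $\cW_r\times\cW_{r'}$. It is the kernel of $\bB_{C'}\Theta\bA_C[2r']$. Its pullback to $T_r\times T_{r'}$ is $(\rho\times\rho)_!(R_C\times R_{C'})\Omega$.

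Let $Z_j\simeq T_j\times T_{r-j}\times T_{r'-j}$ be the subtorus defined by $t_i=t_i'$ for $i\leq j$. Consider the map
\[
\nu_j\colon\cZ_j=\bigl[Z_j/Z_j\rtimes(W_j\times W_{r-j}\times W_{r'-j})\bigr]\longrightarrow\cW_r\times\cW_{r'},
\]
and put
\[
\mathcal O_j=\tau^{\boxtimes j}\boxtimes\eta'^{\boxtimes(r-j)}\boxtimes\eta^{\boxtimes(r'-j)},\qquad
M_T=\bigoplus_j\nu_{j!}\mathcal O_j.
\]
Let $\kappa_0$ be the Frobenius eigenvalue in Lemma~\ref{pairing}, and put
\begin{equation}\label{kappa}
\kappa=\kappa_0\,\chi(\det g_0')^r\chi(\det g_0)^{r'}.
\end{equation}

\begin{prop}\label{kernel}
The complex $M$ is pure, and $M\simeq M_T$ over $k$. After multiplying the Weil structure of $M_T$ by $\kappa$, the Weil sheaves $\pH^iM$ and $\pH^iM_T$ have the same composition factors.
\end{prop}
\begin{proof}
By Proposition~\ref{filtration}, the pullback of $M$ to $T_r\times T_{r'}$ is an extension of the complexes $\cL_{\mathbf m}\otimes R\Gamma_c(BZ_{\mathbf m})$ on the smooth closed subvarieties $Z_{\mathbf m}$. By (\ref{BT}), $M$ is pure, and each of its simple constituents has as support the image of some $Z_j$. The same holds for $M_T$. Every $Z_j$ contains points at which both $t$ and $t'$ are regular. We compare the two characteristic functions at such points.

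A rational point of this kind is a pair of Frobenius-stable subsets $\{x_i\}$, $\{x'_{i'}\}$ of $k\smallsetminus\{\pm2\}$, of cardinalities $r$ and $r'$, where $x=t+t^{-1}$. Let $\Sigma$ be their intersection. A Frobenius orbit $o$ in either set has a sign $\epsilon_o=\chi(\prod_{x\in o}(x^2-4))$. It defines a torus with $n_o=q^{|o|}-\epsilon_o$ rational points. Let $n$ be the product of the $n_o$ for the first set and the $n_o$ for the second set. Let $a$ be the value of $\eta'^{\boxtimes r}\boxtimes\eta^{\boxtimes r'}$ at the point.

An element $(g,g')$ above this point is the sum of $(g_0,g_0')$ and of semisimple elements on planes $H_i$ and $H'_{i'}$. We evaluate $\omega(g\otimes g')$ by multiplicativity. The summand $V_0\otimes V_0'$, summed against $C\boxtimes C'$, gives $\kappa_0$. In its orthogonal complement the fixed space is nondegenerate of dimension $2|\Sigma|$, and gives $q^{|\Sigma|}$. On the rest we use (\ref{generic}). The factors of the signed determinant are as follows.
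\begin{itemize}
\item $H_i\otimes V_0'$ gives $(x_i-2)^{\dim V_0'^+}(-x_i-2)^{\dim V_0'^-}$, and $V_0\otimes H'_{i'}$ is similar.
\item $H_i\otimes H'_{i'}$ with $x_i\neq x'_{i'}$ gives $(x_i-x'_{i'})^2$. The product of these factors is the square of a rational number of the field.
\item $H_i\otimes H'_{i'}$ with $x_i=x'_{i'}$ gives $x_i^2-4$.
\end{itemize}
So the value of $M$ is
\[
\kappa\,a\,n^{-1}\prod_{o\subset\Sigma}\epsilon_oq^{|o|}.
\]
The rational points in the fibres of the maps $\nu_j$ are the Frobenius-stable subsets $\Sigma_1\subset\Sigma$. Such a point has $n/\prod_{o\subset\Sigma_1}n_o$ automorphisms. So the value of $M_T$ is
\[
a\,n^{-1}\sum_{\Sigma_1}\prod_{o\subset\Sigma_1}\epsilon_on_o
=a\,n^{-1}\prod_{o\subset\Sigma}(1+\epsilon_on_o)
=a\,n^{-1}\prod_{o\subset\Sigma}\epsilon_oq^{|o|}.
\]
The two values agree up to the factor $\kappa$. The same computation applies over every finite extension.

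We now argue by induction on $j$. Suppose that the constituents whose support is the image of some $Z_{j_1}$ with $j_1<j$ agree in every degree. Subtract their contributions. On the stratum of regular points with $|\Sigma|=j$, the remaining constituents are local systems or zero, and different perverse degrees give different weights. By Chebotarev's theorem they agree degree by degree, and so do their intermediate extensions. This proves the last assertion. The isomorphism over $k$ follows from purity.
\end{proof}

\subsection{Proof of Theorem~\ref{full}}
By Proposition~\ref{decomp}, the functor $R_{C'}$ is $t$-exact, and
\begin{equation}\label{REi}
\pH^{-i}R_{C'}\Theta(\bA_CE)\simeq\rho^*E_i.
\end{equation}
Since $\bA_CE$ is a summand of $I_C(E)$, Proposition~\ref{filtration} gives $E_i=0$ when $C'$ is not a partner.

Let $C'$ be a partner, and put $B=\bB_{C'}\Theta(\bA_CE)$. By Proposition~\ref{kernel} and (\ref{BT}),
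\begin{equation}\label{B}
B\simeq\bigoplus_{b\geq0}\Theta_T(E)\otimes\Sym^b\ft_{r'}[2b],
\end{equation}
functorially in $E$. On the other hand, (\ref{BA}) gives a spectral sequence
\begin{equation}\label{ss}
E_i\otimes\Sym^b\ft_{r'}\ \Longrightarrow\ \pH^{-i-2b}B,
\end{equation}
with finitely many terms in each total degree. We claim that it degenerates.

Every $E$ is a summand of an object $\Ind_1^{W_r}F$ with $F$ perverse on $T_r$. So we may assume that $\bA_CE=I_C(F)$. Let $|\cdot|$ denote the length of a perverse sheaf after forgetting the Weyl group. By Proposition~\ref{filtration}, the complex $R_{C'}\Theta I_C(F)$ has a filtration whose pieces are the transforms of $\rho^*F$ by the kernels $\delta_{\mathbf m!}\cL_{\mathbf m}$. The map $Z_{\mathbf m}\to T_{r'}$ is a split surjection of tori, so each piece has the form $\rho^*\Phi_{\mathbf m}$ with $\Phi_{\mathbf m}\in D(T_{r'})$. By (\ref{REi}),
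\[
|E_i|\leq\sum_{\mathbf m}|\pH^{-i}\Phi_{\mathbf m}|.
\]
By purity, the pullback of $M$ to $T_r\times T_{r'}$ is isomorphic to the direct sum of its graded pieces. Hence $B\simeq\bigoplus_{\mathbf m}\rho_!\rho^*\Phi_{\mathbf m}[-2r']$ on $T_{r'}$, and
\[
|\pH^{-n}B|=\sum_{i+2b=n}\dim\Sym^b\ft_{r'}\sum_{\mathbf m}|\pH^{-i}\Phi_{\mathbf m}|
\geq\sum_{i+2b=n}|E_i\otimes\Sym^b\ft_{r'}|.
\]
A nonzero differential in (\ref{ss}) would contradict this inequality. The claim follows.

Thus $\bigoplus_{i+2b=n}E_i\otimes\Sym^b\ft_{r'}$ is an associated graded object of
\[
\bigoplus_{i+2b=n}\pH^{-i}\Theta_T(E)\otimes\Sym^b\ft_{r'}.
\]
Both vanish for very negative $n$, so induction on $n$ gives (i). In particular $E_i=0$ for $i<0$. Then $E_0=\pH^0B$, and (\ref{B}) gives (ii). Under the hypothesis of (iii), each $E_i$ is a subquotient of a semisimple object. So (iii) follows from (i). \qed

\subsection{The interlacing rule}
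\begin{proof}[Proof of Theorem~\ref{main}: parts (i) and (ii)]
The vanishing in positive degrees follows from Theorem~\ref{full}, since $\Theta_T$ is right $t$-exact. Fix a partner $C'$, and write $A=\bA_C(E)$ with $E=E^\circ\circ[\eta',\lambda]\circ[\varsigma\eta',\mu]$.

The restriction of $E$ to $W_j\times W_m$ is semisimple. The functor $\pH^0\int_m$ keeps exactly its summands of the form $F\boxtimes\eta'^{\boxtimes m}$. In such a summand none of the last $m$ coordinates comes from $E^\circ$, which is $\eta'$-free. None comes from $[\varsigma\eta',\mu]$, because of the sign $\varsigma$. By Pieri's rule,
\[
\pH^0{\textstyle\int_m}E=\bigoplus_{\mu'\preccurlyeq\lambda,\ |\mu'|=|\lambda|-m}E^\circ\circ[\eta',\mu']\circ[\varsigma\eta',\mu].
\]
We have $\tau\eta'=\varsigma\eta$ and $\tau\varsigma\eta'=\eta$, and $\tau\otimes E^\circ$ is $\eta$-free. A second application of Pieri's rule, to $[\eta,\mu]\circ\eta^{\boxtimes(r'-j)}$, gives
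\[
\pH^0\Theta_T(E)=\bigoplus_{\mu\preccurlyeq\lambda',\ \mu'\preccurlyeq\lambda}(\tau\otimes E^\circ)\circ[\eta,\lambda']\circ[\varsigma\eta,\mu'].
\]
The sum is over the pairs $(\lambda',\mu')$ for which the summand lives on $\cW_{r'}$. Each pair occurs once, because $|\mu'|$ determines $j$. The summands are simple and pairwise non-isomorphic. We conclude by Theorem~\ref{full}(ii).
\end{proof}

\begin{exam}\label{ex}
Let $G'=\mathrm O_2$, and consider first its identity component, with $V_0=V_0'=0$.
\begin{enumerate}
\item Let $G=\Sp_2$, and let $A=\bA_C(\varsigma)$ be the Steinberg sheaf. The term $j=1$ of (\ref{model}) gives $\theta(A)=\Ql$ on $\SO_2$. By (\ref{koszul}), the term $j=0$ gives one copy of $\Ql$ in each of the degrees $-1,-2,-5,-6,\dots$. These copies cancel in pairs in the characteristic function.
\item Let $G=\Sp_4$. The constant sheaf on $\SO_2$ corresponds to the sheaves with $(\lambda,\mu)=((2),\emptyset)$ and $((1),(1))$. The sheaf $\varsigma$ corresponds to those with $((2),\emptyset)$ and $((1,1),\emptyset)$. On the other component, the cuspidal sheaf of type $(-1,-1)$ corresponds to $\bA_C([\varsigma,(2)])$. The cuspidal sheaf of type $(1,1)$ corresponds to the cuspidal sheaf of $\Sp_4$. These are the six pairs in the table for $(\Sp_4,\mathrm O_2^\pm)$ in \cite{P3} \S3.1.
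\end{enumerate}
\end{exam}

\subsection{Characteristic functions}\label{functions}
Let $f_K$ denote the characteristic function of a Weil complex $K$. For functions on $\cG(\Fq)$ put
\[
(f,f_1)=\sum_{x}\frac{f(x)f_1(x)}{|\mathrm{Aut}(x)|}.
\]
Then $(f_K,f_{K_1})$ is the trace of Frobenius on $\langle K,K_1\rangle$.

The functions $f_A$ of the Frobenius-stable character sheaves span all functions on $\cG(\Fq)$. To see this, note that the functions $f_{\bA_CE}$ span, by Proposition~\ref{decomp}, and that $f_{\bA_CE}$ depends linearly on $f_E$. The functions on $\cW_r(\Fq)$ are spanned by those induced from characters of the twisted forms of $T_r$, and these come from objects of Kummer type.

\begin{proof}[Proof of Theorem~\ref{main}: part (iii)]
The first assertion follows from Theorem~\ref{full}(iii) and (\ref{koszul}).

Let $Z$ be a torus with an action of a finite group $\Gamma$, and let $F$ be an equivariant Weil sheaf of Kummer type on $Z$. Then the trace of Frobenius on $R\Gamma_c([Z/Z\rtimes\Gamma],F)$ equals its trace on $H^0_c$. This follows from (\ref{koszul}), because the Koszul complex gives $\sum_{a+b=s}(-1)^a\bigwedge^a\otimes\Sym^b=0$ for $s>0$.

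Let $A=\bA_CE$ and $A'=\bA_{C'}E'$ be character sheaves with Weil structures. If $C,C'$ are not partners, then $\langle\Theta A,A'\rangle=0$. Otherwise Proposition~\ref{kernel} and the preceding remark give
\begin{equation}\label{trace}
(f_{\Theta A},f_{A'})
=\kappa\sum_j\mathrm{tr}\bigl(\mathrm{Fr},H^0_c(\cZ_j,\mathcal O_j\otimes(E\boxtimes E'))\bigr)
=\mathrm{tr}\bigl(\mathrm{Fr},H^0\langle\Theta A,A'\rangle\bigr).
\end{equation}
Since $\theta A$ is a sum of character sheaves, (\ref{N}) gives in the same way
\[
(f_{\theta A},f_{A'})=\mathrm{tr}\bigl(\mathrm{Fr},H^0\langle\theta A,A'\rangle\bigr).
\]
By part (i), $H^0\langle\Theta A,A'\rangle=H^0\langle\theta A,A'\rangle$. So $f_{\Theta A}-f_{\theta A}$ is orthogonal to every $f_{A'}$, and therefore it vanishes.
\end{proof}

\section{Two Applications}

\subsection{The Weil character}
The following is the counterpart for character sheaves of the expansion in \cite{P3}. It does not rely on a comparison of character sheaves with almost characters.

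\begin{cor}
Let $q$ be odd. The characteristic functions of the Frobenius-stable character sheaves on all symplectic and orthogonal groups can be normalized simultaneously so that, for every dual pair with $G=\Sp_{2n}$,
\[
\chi(\det g')^n\,\omega(g,g')=\sum_{(A,A')}f_A(g)f_{A'}(g').
\]
The sum is over the pairs of Frobenius-stable character sheaves which satisfy the conditions of Theorem~\ref{main}(ii).
\end{cor}
\begin{proof}
A simple object of Kummer type is a $\circ$-product of objects $[\sigma,\lambda^\sigma]$, where $\sigma$ runs over the simple objects of Kummer type on $\cW_1$. Each $\sigma$ is self-dual, so character sheaves are self-dual. By (\ref{N}) and Subsection~\ref{functions}, the $f_A$ form an orthogonal basis for the form $(\ ,\ )$.

For each $\sigma$, choose an isomorphism of its Frobenius pullback with the corresponding member of the list. For the four objects of rank one, use their given Weil structures. This defines Weil structures on the stable character sheaves of the symplectic groups. For an orthogonal cuspidal sheaf $C'$, use instead the induced isomorphisms on the objects $\tau\otimes\sigma^\vee$. On the four objects of rank one these are again the given Weil structures. As $C'$ has a unique partner, we may rescale its Weil structure so that $\kappa_0=\chi(\det g_0')^{\dim V_0/2}$. Then (\ref{kappa}) becomes $\kappa=\chi(\det g_0')^n$.

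The sum of the spaces $H^0_c$ in (\ref{trace}) is zero unless $A'$ occurs in $\theta(A)$, and then it is a line. A generator of the dual line is built from the evaluation maps $\sigma\otimes\sigma^\vee\to\Ql$ and from maps of representations of symmetric groups. So Frobenius acts trivially on it. Hence the pairing of $\chi(\det g')^n\omega$ with $f_A\otimes f_{A'}$ is $1$ if $A'$ occurs in $\theta(A)$, and is $0$ otherwise. Finally, replace each $f_A$ by the corresponding vector of the dual basis, which is a scalar multiple of it.
\end{proof}

\subsection{Conjugacy classes}
For sheaves attached to a single conjugacy class, Howe duality holds in its strict form.

\begin{cor}
Let $A$ be the intersection complex of an irreducible equivariant local system on a conjugacy class of $G$, and write $A=\bA_C(E)$.
\begin{enumerate}
\item[(i)] On each connected component of $G'$, the sheaf $\theta(A)$ is simple or zero. It is nonzero exactly when the partner $C'$ for that component belongs to $V'$ and $r'\geq r$. In that case it determines $A$. If $A$ is cuspidal, then $\Theta(A)=\theta(A)$, and the first nonzero lift is $C'$.
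\item[(ii)] Let $G$ be symplectic. Let $A,A'$ be attached to unipotent classes of Jordan types $\alpha,\beta$ and to characters of their component groups. Then $A'$ occurs in $\theta(A)$ if and only if $\alpha^{\rm t}_i-\beta^{\rm t}_i\in\{0,(-1)^i\}$ for all $i$ and the two characters are given by \textup{(\ref{signs})}.
\end{enumerate}
\end{cor}
\begin{proof}
By (L3), $E$ has finite support, so $E=E^\circ$ and $\lambda=\mu=\emptyset$. By Subsection~\ref{cusp}, each component of $G'$ has at most one partner. Theorem~\ref{main} gives the single sheaf $\bA_{C'}((\tau\otimes E)\circ\eta^{\boxtimes(r'-r)})$ if $r'\geq r$, and nothing otherwise. For $r=0$, the complex (\ref{model}) is concentrated in degree $0$. This proves (i).

In (ii), $A'$ is self-dual, so $\Hom(\theta A,A')$ is dual to $H^0_c(\cG\times\cG',\Omega\otimes(A\boxtimes A'))$. Stratify the support by pairs of classes. A pair contributes in degrees $\leq e-z-z'$, and in strictly smaller degrees unless it is the open pair. By (\ref{defect}), the boundary contributes only in negative degrees. If $A$ and $A'$ are given weight $0$, its $H_c^{-1}$ has weights $\leq-1$. The space $H^0_c$ of the open pair is a line of weight $0$ under the stated conditions, and is zero otherwise. The connecting map vanishes for reasons of weight, and (ii) follows.
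\end{proof}

Comparing the two parts, we see that the rule in (ii) matches the generalized Springer series of unipotent partners $C,C'$ having the same relative Weyl group $W_r$. On representations of $W_r$, this bijection is the twist by the character of the stalk of $\tau^{\boxtimes r}$ at $1$.

\end{document}
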